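\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\rG}{\mathrm G}\newcommand{\rP}{\mathrm P}\newcommand{\rS}{\mathrm S}
\newcommand{\rC}{\mathrm C}\newcommand{\rU}{\mathrm U}\newcommand{\rH}{\mathrm H}
\newcommand{\fg}{\mathfrak g}\newcommand{\fs}{\mathfrak s}\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Aa}{\mathcal A}\newcommand{\Ee}{\mathcal E}\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}\newcommand{\Kk}{\mathcal K}\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}\newcommand{\Zz}{\mathcal Z}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\bz}{\mathbf z}\newcommand{\bd}{\mathbf d}
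\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The holonomy of global Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the even nilpotents whose global Slodowy slices give discrete and faithful representations of all surface groups under the nonabelian Hodge correspondence. For the whole slice, this happens only for the principal nilpotent. For the part of the slice where the Higgs field has no component in the centralizer, it happens only for the magical nilpotents. In every other case, and on every Riemann surface of large genus, the slice contains representations with dense image which take arbitrarily prescribed values on a collection of simple loops.
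\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $\Kk$. Each holomorphic quadratic differential on $X$ is the Hopf differential of a harmonic diffeomorphism onto a unique marked hyperbolic surface \cite{Hit87,Wolf}. Equivalently, the nonabelian Hodge correspondence carries a linear family of rank two Higgs bundles onto Teichm\"uller space. The correspondence passes through a nonlinear partial differential equation, so it is rare that discreteness of a representation can be read off from its Higgs bundle in this way.

Hitchin \cite{Hit92} extended this family to any complex simple Lie group $\rG$ by means of a principal $\fsl_2$-triple. The resulting representations are discrete and faithful by work of Labourie \cite{Lab} and Fock-Goncharov \cite{FG}. Collier-Sanders \cite{CS} then attached such a family, the \emph{global Slodowy slice}, to every even $\fsl_2$-triple. They showed that it parameterizes the $(0,\rG,\rP)$-opers, where $\rP$ is the Jacobson-Morozov parabolic of the triple, and that a few special triples account for the known higher Teichm\"uller spaces. They asked for the geometric properties of the representations coming from an arbitrary even triple \cite[\S1]{CS}.

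The special triples are now well understood. They are the \emph{magical} triples of Bradlow-Collier-Garc\'ia-Prada-Gothen-Oliveira \cite{BCGGO}. These give components of real character varieties which consist of $\Theta$-positive, and hence Anosov, representations \cite{GW,GLW,BGLPW}. For other triples, the known results concern cyclic Higgs bundles inside the slice. Bronstein-Davalo \cite{BD} and Bronstein-Davalo-Li \cite{BDL} proved that large cyclic families in non-magical slices are Anosov, including families which do not lie in a real form; see \cite{BDL} for further references. Thus the absence of a real structure does not by itself prevent a slice from consisting of discrete and faithful representations. In this paper we decide for which even triples it does.

\subsection*{Slodowy slices}
Let $\rG$ be a complex simple Lie group of adjoint type, and let $\fs=\langle f,h,e\rangle\subset\fg$ be an even $\fsl_2$-triple with centralizer $\rC<\rG$. Write $\ker(\ad_e)=\bigoplus_{m\geq0}V_{2m}$, where $h$ acts on $V_{2m}$ with weight $2m$. In particular, $V_0=\fc$. A point of the global Slodowy slice consists of a holomorphic $\rC$-bundle $E_\rC$ and sections $\psi_m\in\rH^0(X,E_\rC[V_{2m}]\otimes\Kk^{m+1})$. It defines a $\rG$-Higgs bundle with Higgs field
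\[f+\psi_0+\psi_1+\psi_2+\cdots .\]
We denote by
\[\Ss^0_X(\fs)\subset\Ss_X(\fs)\subset\mathrm{Hom}(\pi_1X,\rG)\]
the following sets. The set $\Ss_X(\fs)$ consists of the holonomy representations of the polystable Higgs bundles of this form, and $\Ss_X^0(\fs)$ consists of those with $\psi_0=0$. For a principal triple, both sets are the Hitchin component up to conjugation. For a magical triple, the higher Teichm\"uller spaces of \cite{BCGGO} make up $\Ss_X^0(\fs)$.

\subsection*{Main results}

\begin{theorem}[Theorem \ref{thm: classification}]\label{intro: classification}
Let $\rG$ be a complex simple Lie group of adjoint type and $\fs\subset\fg$ be an even $\fsl_2$-triple.
\begin{enumerate}
\item The set $\Ss_X(\fs)$ consists of discrete and faithful representations for every $X$ if and only if $\fs$ is principal.
\item The set $\Ss^0_X(\fs)$ consists of discrete and faithful representations for every $X$ if and only if $\fs$ is magical.
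\end{enumerate}
\end{theorem}

The ``if'' statements are the known results recalled above. The converses follow from a much stronger statement, which shows that there is no intermediate behavior.

\begin{theorem}[Theorem \ref{thm: universality}]\label{intro: universality}
There is an integer $k$, depending only on $\rG$, with the following property. Let $\fs$ be an even $\fsl_2$-triple which is not principal, let $A_1,\dots,A_r\in\rG$, and let $X$ be any compact Riemann surface of genus $g\geq(r+2)k$. Then there are homologically independent simple loops $\gamma_1,\dots,\gamma_r\in\pi_1X$ and a representation $\rho\in\Ss_X(\fs)$ with dense image such that
\[\rho(\gamma_1)=A_1,\quad\dots,\quad\rho(\gamma_r)=A_r.\]
If $\fs$ is not magical, then $\rho$ can be chosen in $\Ss_X^0(\fs)$.
\end{theorem}

Here density refers to the usual topology of $\rG$. Taking $r=1$ and $A_1=1$ gives a representation which is neither discrete nor faithful, and so is not Anosov for any parabolic subgroup.

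Small deformations of Fuchsian representations are Anosov, so the proof requires computing holonomy far out in the slice. This is done by our third theorem. A Fuchsian representation into the subgroup with Lie algebra $\fs$ can be bent along a simple closed geodesic by $\exp(z)$, for any $z$ in the centralizer $\fg_0$ of $h$.

\begin{theorem}[Theorem \ref{thm: bending}]\label{intro: bending}
Let $X$ be a compact Riemann surface and $Y$ be a closed hyperbolic surface of the same genus. Let $\delta_1,\dots,\delta_n\subset Y$ be disjoint simple closed geodesics with connected complement. Let $z_1,\dots,z_n\in\fg_0$ be Hermitian elements whose common centralizer in $\fc$ is zero. Then the bending of $Y$ by $\exp(z_i)$ along each $\delta_i$ is a limit of points in the mapping class group orbit of $\Ss_X(\fs)$. If the $z_i$ are orthogonal to $\fc$, the same holds for $\Ss_X^0(\fs)$.
\end{theorem}

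The idea is as follows. We apply $N$ Dehn twists to $Y$, and perturb the corresponding Fuchsian Higgs bundle on $X$ so that the holonomy of $\delta_i$ changes by about $\exp(\pm z_i/N)$. This perturbation is small enough to be governed by the linearization of Hitchin's equation. Undoing the $N$ twists turns it into a bending of size one.

A curve which crosses many of the $\delta_i$ has holonomy in the semigroup generated by the $\exp(z_i)$ and $\exp(\R_{\geq0}(e+f))$. For the principal triple of $\fsl_n\C$, these semigroups consist of totally nonnegative matrices. In the cases covered by Theorem \ref{intro: universality}, we show that they exhaust $\rG$. The argument rests on Liouville's theorem and does not use the classification of nilpotents.

\begin{remark}
Bending in this generality goes back to Johnson-Millson \cite{JM} and Goldman \cite{Gol}. For Hitchin representations, Labourie-Wentworth \cite{LW} related it to the Hitchin parameterization to first order, and its geometry is studied in \cite{BHM}. Correcting an approximate solution of Hitchin's equation at high energy is the strategy of \cite{MSWW}, although here the limiting Higgs field need not be regular. The use of tangent cones of semigroups comes from control theory, see Jurdjevic-Kupka \cite{JK}. Criteria for a semigroup to exhaust a complex simple group were also given by dos Santos-San Martin \cite{SS}.
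\end{remark}

\begin{remark}
We do not compute $k$, and we do not know whether non-discrete representations already appear in every genus $g\geq2$. As in \cite{CS}, we only treat even triples. Our Higgs bundles have a very large quadratic differential, whereas the quadratic differential is zero in the Anosov families of \cite{BD,BDL}.
\end{remark}

\section{Lie theory preliminaries}\label{sec: lie}
In this section we characterize magical triples and study the semigroup mentioned above. From now on, $\rG$ is a complex simple Lie group of adjoint type, $B$ is the Killing form of $\fg$, and $\fs=\langle f,h,e\rangle$ is an even $\fsl_2$-triple. The corresponding subgroup is $\rS\cong\mathrm{PSL}_2\C$.

\subsection{Even triples}
Let $\fg_j$ be the $j$-eigenspace of $\ad_{h/2}$, so that $e\in\fg_1$. Let $W_{2m}$ be the sum of the irreducible $\fs$-submodules of $\fg$ of dimension $2m+1$, and set
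\[V_{2m}=W_{2m}\cap\fg_m,\qquad Z_{2m}=W_{2m}\cap\fg_0,\qquad \fc=W_0.\]
The $\fs$-module $\fg$ is generated by $\fg_0=\bigoplus_mZ_{2m}$. An element of $\rS$ which sends $h$ to $-h$ acts on $Z_{2m}$ by $(-1)^m$. The triple is principal if and only if $\fg_0$ is abelian.

Choose a compact real form $\{x\in\fg\mid x^*=-x\}$ for which $e^*=f$ and $h^*=h$. The inner product $\langle x,y\rangle=B(x,y^*)$ is positive definite, and $*$ preserves each $Z_{2m}$. We call $x$ \emph{Hermitian} if $x^*=x$. Set
\[\fm_0=\{z\in\fg_0\mid z^*=z\},\qquad\fm=\fm_0\cap\bigoplus_{m\geq1}Z_{2m},\qquad\fc^\R=\{x\in\fc\mid x^*=-x\}.\]
Note that $h\in\fm$. The compact group $\rC^\R=\exp(\fc^\R)$ preserves $\fm_0$ and $\fm$. Let $\fs^\R$ be the real span of $f,h,e$, and let $\rS^\R\cong\mathrm{PSL}_2\R$ be its group.

\subsection{Magical triples}

\begin{definition}[\cite{BCGGO}]
Let $\sigma_e$ be the linear involution of $\fg$ which equals $1$ on $\fc$ and $(-1)^{l+1}$ on $\ad_f^l(V_{2m})$ for $m\geq1$. The triple $\fs$ is \emph{magical} if $\sigma_e$ is a Lie algebra automorphism.
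\end{definition}

The following criterion only involves $\fg_0$. The subalgebra in its statement is the Cayley real form of \cite{BCGGO}, where the forward implication is proved.

\begin{proposition}\label{prop: magical}
An even $\fsl_2$-triple is magical if and only if $\fg_0^\R=\fc^\R\oplus\fm$ is a real subalgebra of $\fg_0$, that is, if and only if $[\fm,\fm]\subset\fc^\R$.
\end{proposition}
\begin{proof}
Let $\fg^\R$ be the real $\fs^\R$-submodule generated by $\fg_0^\R$. It is a graded real form of the vector space $\fg$ on which $B$ is real. Its pieces of degree $-1,0,1$ are $[\fm,f]$, $\fg_0^\R$ and $[\fm,e]$. Let $x\mapsto\bar x$ be the associated conjugation, and let $w\in\rS^\R$ be the element sending $e$ to $-f$ and $f$ to $-e$. The complex linear map $x\mapsto-\Ad(w)(\bar x^*)$ commutes with $\fs$. Evaluating it on $\fg_0^\R$ shows that it is $1$ on $\fc$ and $(-1)^{m+1}$ on $W_{2m}$ for $m\geq1$. Its composition with the automorphism acting by $(-1)^j$ on $\fg_j$ is $\sigma_e$. Hence $\fs$ is magical if and only if $\fg^\R$ is a subalgebra. This gives the forward implication.

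Conversely, suppose that $[\fm,\fm]\subset\fc^\R$. For $x,y,z\in\fm$, consider
\[T(x,y,z)=\langle\ad_x\ad_y\ad_z e,e\rangle=-B([y,[z,e]],[x,f]).\]
Since $\fc$ kills $e$ and $f$, the form $T$ is symmetric in $(y,z)$ and in $(x,y)$. The complex conjugate of $T(x,y,z)$ is $T(z,y,x)$, so $T$ is real. As $\fc^\R$ preserves $\fg^\R$, we conclude that $B([\fg_0^\R,\fg_1^\R],\fg_{-1}^\R)\subset\R$. By nondegeneracy of $B$, this means that
\[[\fg_0^\R,\fg_{\pm1}^\R]\subset\fg_{\pm1}^\R\qquad\text{and}\qquad[\fg_1^\R,\fg_{-1}^\R]\subset\fg_0^\R.\]
Let $\fn^\pm$ be the real subalgebra generated by $\fg^\R_{\pm1}$. By the Jacobi identity, $\fn^-\oplus\fg_0^\R\oplus\fn^+$ is a subalgebra. It is an $\fs^\R$-module with even weights, so it is generated by its zero weight space $\fg_0^\R$. Hence it equals $\fg^\R$.
\end{proof}

\begin{example}\label{ex: sl4}
The even triples of $\fsl_4\C$ have Jordan types $(4)$, $(2,2)$ and $(3,1)$.
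\begin{enumerate}
\item For type $(4)$, the algebra $\fg_0$ is abelian and the triple is principal.
\item For type $(2,2)$, the algebra $\fc$ consists of the block matrices $\mathrm{diag}(M,M)$, and $\fm$ consists of the Hermitian block matrices $\mathrm{diag}(M,-M)$. The triple is magical but not principal.
\item For type $(3,1)$, take $e=\sqrt2(E_{12}+E_{24})$. Then $\fc$ is spanned by $\mathrm{diag}(1,1,-3,1)$. The elements $E_{23}+E_{32}$ and $i(E_{23}-E_{32})$ of $\fm$ have bracket $-2i(E_{22}-E_{33})$. The triple is not magical.
\end{enumerate}
\end{example}

\subsection{The semigroup of a triple}
In this subsection, $\fv$ is a subspace of $\fg_0$ such that
\begin{equation}\label{eq: cases}
\text{$\fs$ is not principal and $\fv=\fm_0$,}\qquad\text{or}\qquad\text{$\fs$ is not magical and $\fv=\fm$.}
\end{equation}
For $d\in\R$, write $b(d)=\exp\big(\frac d2(e+f)\big)$.

\begin{proposition}\label{prop: semigroup}
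The closed semigroup $\Sigma\subset\rG$ generated by $\exp(\fv)$ and $\{b(d)\mid d\geq0\}$ is equal to $\rG$.
\end{proposition}
\begin{proof}
The compact group $\rC^\R$ normalizes $\Sigma$, so $\Sigma'=\rC^\R\Sigma$ is a closed semigroup. By the Trotter product formula,
\[\fw=\{x\in\fg\mid\exp(\R_{\geq0}x)\subset\Sigma'\}\]
is a closed convex cone. The subspace $\fn=\fw\cap(-\fw)$ is the Lie algebra of the closed subgroup $\Sigma'\cap(\Sigma')^{-1}$, and this subgroup preserves $\fw$. Let $\fq=\fn\cap i\fn$ be the largest complex subspace of $\fw$.

We first show that $\fq\neq0$. Otherwise, the real subalgebra $\fn\cap\fg_0$ has dimension at most $\dim_\C\fg_0=\dim_\R\fg_0^\R$. Since it contains $\fc^\R\oplus\fv$, it equals $\fg_0^\R$, and $\fv=\fm$. By Proposition \ref{prop: magical}, $\fs$ is magical and $[\fm,\fm]\subset\fc^\R$. We are therefore in the first case of \eqref{eq: cases}, and $\fm_0=\fm$. Then $\fc=0$, so $\fg_0$ is abelian and $\fs$ is principal. This is a contradiction.

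Next, let $y\in\fq$ and $x\in\fw$. Let $\lambda$ be a complex linear functional with $\re\lambda\geq0$ on $\fw$. The entire function $\zeta\mapsto\lambda(\Ad(\exp\zeta y)x)$ has nonnegative real part, so it is constant, and $\lambda([y,x])=0$. Such functionals cut out $\fw$, and hence $[y,x]\in\fq$. The normalizer of $\fq$ is thus a complex subalgebra containing $\fg_0$ and $e+f$. It contains $\fs$, and so is all of $\fg$. Since $\fg$ is simple, $\fq=\fg$ and $\Sigma'=\rG$.

Finally, let $s\in\Sigma$ and write $s^{-1}=cs'$ with $c\in\rC^\R$ and $s'\in\Sigma$. Then $c^{-1}=s's\in\Sigma$. By compactness, $c$ is a limit of positive powers of $c^{-1}$, so $c\in\Sigma$ and $s^{-1}\in\Sigma$. Thus $\Sigma$ is a closed subgroup of positive dimension. It is normalized by $\rC^\R\Sigma=\rG$, so it equals $\rG$.
\end{proof}

For a tuple $\bd=(d_1,\dots,d_k)$ of positive numbers, define
\begin{equation}\label{eq: Pi}
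\Pi_\bd:\fv^k\to\rG,\qquad\Pi_\bd(z_1,\dots,z_k)=\exp(z_1)\,b(d_1)\cdots\exp(z_k)\,b(d_k).
\end{equation}

\begin{proposition}\label{prop: words}
There is a tuple $\bd$ such that every element of $\rG$ is the value of $\Pi_\bd$ at a point where $\Pi_\bd$ is a submersion.
\end{proposition}
\begin{proof}
Let $R(\bd)\subset\rG$ be the set of values of $\Pi_\bd$ at points where it is a submersion. This set is open. Since $h$ commutes with $\fv$, replacing $z_1$ by $z_1+th$ multiplies $\Pi_\bd$ on the left by $\exp(th)$. Hence $\exp(\R h)R(\bd)=R(\bd)$. For the concatenation $\bd\bd'$ of two tuples, we have $R(\bd)\cdot\mathrm{im}(\Pi_{\bd'})\subset R(\bd\bd')$.

Call a product of the form \eqref{eq: Pi} a word. Words are dense in $\rG$ by Proposition \ref{prop: semigroup}, and $\Ad(\rG)h$ spans $\fg$ over $\R$. So there are words $w_1,\dots,w_{l+1}$ such that the vectors $\Ad(w_1\cdots w_i)h$, $1\leq i\leq l$, span $\fg$ over $\R$. These vectors are the right translated derivatives of $w_1\cdots w_{l+1}$ obtained by moving the first variable of $w_{i+1}$ in the direction $h$. Thus $R(\bd)\neq\emptyset$ for some $\bd$. After concatenating with a word lying in $R(\bd)^{-1}$, we may assume that $R=R(\bd)$ is a neighborhood of $1$.

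Let $\rU^\pm=\exp(\bigoplus_{j>0}\fg_{\pm j})$. Each element of $\rU^\pm$ is conjugate into $R$ by an element of $\exp(\R h)$, so
\[\rU^\pm\subset\exp(\R h)\,R\,\exp(\R h)\subset R\cdot R.\]
The connected algebraic subgroups $\rU^\pm$ generate $\rG$, so $\rG=(\rU^+\rU^-)^p$ for some $p$ \cite[Proposition 2.2]{Borel}. The concatenation of $4p$ copies of $\bd$ has the required property.
\end{proof}

\section{Geometric preliminaries}
In this section we collect the facts that we need about harmonic metrics, bending, and harmonic maps between surfaces. Forms on $X$ are measured with the conformal metric of curvature $-4$, and $\|\cdot\|_p$ is the $L^p$-norm.

\subsection{Harmonic metrics}
A metric on a $\rG$-Higgs bundle $(E,\phi)$ is a reduction of $E$ to the compact real form. It determines a Chern connection $\nabla$ and a connection $D=\nabla+\phi+\phi^*$ with curvature $F_\nabla+[\phi,\phi^*]$. The metric is \emph{harmonic} if $D$ is flat. A harmonic metric exists if and only if $(E,\phi)$ is polystable. The holonomy of $D$ then defines a point of the character variety which depends continuously on $(E,\phi)$ \cite{Hit87,Sim88,Sim94}.

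We will use the following quantitative form of Simpson's existence theorem.

\begin{lemma}\label{lem: flow}
There are $c,C>0$, depending only on $X$ and $\rG$, such that the following holds. Consider a $\rG$-Higgs bundle with a metric. Let $D_1$ be the associated connection and $\Ff$ be its curvature. Suppose that all Hermitian sections $\sigma$ of the adjoint bundle satisfy
\[\|\sigma\|_1\leq\Lambda\|D_1\sigma\|_2\qquad\text{and}\qquad\Big|\int_XB(\Ff,\sigma)\Big|\leq\varepsilon\|D_1\sigma\|_2,\]
where $\Lambda\varepsilon+\|\Ff\|_2\leq c$. Then there is a harmonic metric, and its flat connection $D$ satisfies $\|D-D_1\|_2\leq C\varepsilon$.
\end{lemma}
\begin{proof}
Run Simpson's heat flow on the adjoint Higgs bundle, starting at the given metric. By uniqueness, the flow stays among the metrics coming from reductions of the $\rG$-bundle. So the metric at time $\tau$ differs from the initial one by $e^{\sigma_\tau}$, for a Hermitian section $\sigma_\tau$ of the adjoint bundle. Let $\Ff_\tau$ be the curvature at time $\tau$. The following facts are proved in \cite[Lemma 3.1 and \S\S5--7]{Sim88}.
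\begin{itemize}
\item The flow exists for all $\tau\geq0$, and $\|\Ff_\tau\|_2\leq\|\Ff\|_2$.
\item Donaldson's functional is nonpositive along the flow. When $|\sigma_\tau|\leq1$, this gives $\|D_1\sigma_\tau\|_2^2\leq C|\int_XB(\Ff,\sigma_\tau)|$.
\item The function $L_\tau=\log(\Tr(e^{\ad\sigma_\tau})/\dim\fg)$ satisfies $\Delta L_\tau\geq-C(|\Ff|+|\Ff_\tau|)$.
\item If $\sup|\sigma_\tau|$ stays bounded, a subsequence converges weakly in $W^{1,2}$ to a smooth harmonic metric.
\end{itemize}
As long as $|\sigma_\tau|\leq1$, the hypotheses give $\|D_1\sigma_\tau\|_2\leq C\varepsilon$ and $\|\sigma_\tau\|_1\leq C\Lambda\varepsilon$. In this range $L_\tau$ is comparable to $|\sigma_\tau|^2$, because $\ad\sigma_\tau$ is traceless. The Green function of $X$ is square integrable, so
\[\sup|\sigma_\tau|^2\leq C(\|\sigma_\tau\|_1+\|\Ff\|_2)\leq C(\Lambda\varepsilon+\|\Ff\|_2).\]
For small $c$ this is less than $\frac12$. By continuity, the bounds hold for all $\tau$, and they pass to the harmonic limit $\sigma$. Finally, $D-D_1=e^{-\sigma}D_1'(e^\sigma)$, where $D_1'=\nabla^{1,0}+\phi^*$. This is bounded pointwise by $C|D_1\sigma|$.
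\end{proof}

\subsection{Bending}
View the hyperbolic plane as the symmetric space of $\rS^\R$, with base point $o$ fixed by $\exp(\R(e-f))$. The curves $\lambda\mapsto\exp(\frac\lambda2h)o$ and $d\mapsto b(d)o$ are perpendicular unit speed geodesics. We say that the second crosses the first \emph{positively}, and we use the first to identify $\rS^\R$ with the unit tangent bundle.

Let $Y$ be a closed oriented hyperbolic surface with holonomy $j:\pi_1Y\to\rS^\R$, and let $(\Gg,D_Y)$ be the associated flat bundle with fiber $\fg$. Each unit tangent vector of $Y$ determines a frame of $\Gg$, and we give $\Gg$ the metric for which these frames are unitary.

Let $\delta_1,\dots,\delta_n$ be disjoint oriented simple closed geodesics. Fix thin disjoint collars around them which avoid the base point. In the frame of the unit tangent of $\delta_i$, we have $D_Y=d+\frac12h\,d\lambda$ along $\delta_i$. Hence each $z\in\fg_0$ defines a parallel section $z^{\delta_i}$ of $\Gg$ over the collar. Let $\theta_i$ be a closed real $1$-form with compact support in the collar and with integral $1$ along a positive crossing.

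\begin{definition}
For $\bz=(z_1,\dots,z_n)\in\fg_0^n$, the \emph{bending} $j_\bz:\pi_1Y\to\rG$ is the holonomy of the flat connection $D_Y+\sum_iz_i^{\delta_i}\,\theta_i$.
\end{definition}

Changing $\theta_i$ changes this connection by a gauge transformation supported in the collar, so $j_\bz$ is well defined. Suppose that a closed geodesic crosses $\delta_1,\dots,\delta_k$ once each, in this order, orthogonally and positively, and that it meets no other $\delta_i$. Let $d_i$ be the length of the segment starting on $\delta_i$. Join the last segment to the base point by an arc avoiding the collars, and call the resulting loop $\gamma$. Concentrating $\theta_i$ near $\delta_i$, we find that
\begin{equation}\label{eq: bent holonomy}
j_\bz(\gamma)=s\,\exp(z_1)\,b(d_1)\cdots\exp(z_k)\,b(d_k)\,s^{-1},
\end{equation}
where $s\in\rS^\R$ does not depend on $\bz$.

We measure the distance between representations of $\pi_1Y$ on a fixed finite set of generators. Holonomy is continuous for the $L^1$-norm in the following sense.

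\begin{lemma}\label{lem: L1}
For each $M$ there is a constant $C_M$ with the following property. Let $D_Y+\omega$ and $D_Y+\omega'$ be flat connections, with $\omega'$ supported in the collars. Suppose that $\|\omega'\|_{L^1(Y)}\leq M$ and $\|\omega-\omega'\|_{L^1(Y)}\leq\varepsilon\leq1$. Then a conjugate of the holonomy of $D_Y+\omega$ is within $C_M\varepsilon$ of the holonomy of $D_Y+\omega'$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a bouquet of smooth loops representing the generators. Choose finitely many vector fields $\Xi_l$ spanning $TY$. For $s=(s_l)$ in a small ball, let $\Psi_s$ be the time one flow of $\sum s_l\Xi_l$. The base point of $\Psi_s(\Gamma)$ stays in a disc disjoint from the collars, over which we trivialize $\Gg$ using $D_Y$. The maps $s\mapsto\Psi_s(y)$ are submersions, uniformly in $y\in Y$. So for every $1$-form $\beta$, the average over $s$ of $\int_{\Psi_s(\Gamma)}|\beta|$ is at most $C\|\beta\|_{L^1(Y)}$. Hence there is an $s$ with
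\[\int_{\Psi_s(\Gamma)}|\omega'|\leq3CM\qquad\text{and}\qquad\int_{\Psi_s(\Gamma)}|\omega-\omega'|\leq3C\varepsilon.\]
Now apply Gronwall's inequality along the loops of $\Psi_s(\Gamma)$.
\end{proof}

\subsection{Fuchsian Higgs bundles}\label{sec: Fuchsian}
We only use points of the Slodowy slice for which $E_\rC$ is trivial. The underlying $\rG$-bundle $E$ then has adjoint bundle $\Ee_\fg=\bigoplus_j\Kk^j\otimes\fg_j$, and the Higgs field is
\begin{equation}\label{eq: slice}
f+\sum_{m\geq0}\psi_m,\qquad\psi_m\in\rH^0(X,\Kk^{m+1})\otimes V_{2m}.
\end{equation}

Let $u:X\to Y$ be an orientation preserving harmonic diffeomorphism with Hopf differential $4q$, and set $\phi_0=f+q\,e$. We recall the following facts from \cite[\S11]{Hit87} and \cite{Wolf}. The Higgs bundle $(E,\phi_0)$ has a harmonic metric induced by a conformal metric on $X$. Its conformal factor $H$ satisfies
\[\Delta\log H=8(J-1),\qquad\text{where}\quad J=H-|q|^2H^{-1}>0.\]
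In unitary frames, $\phi_0=H^{1/2}f+H^{-1/2}q\,e$, and the curvature of $\Kk^j$ is a fixed nonzero multiple of $jJ$. If $D_0$ is the flat connection, then $(\Ee_\fg,D_0)$ is isometrically isomorphic to $u^*(\Gg,D_Y)$. Integration and the maximum principle give
\begin{equation}\label{eq: H}
\int_XJ=\mathrm{area}(X),\qquad\max(1,|q|)\leq H\leq1+\sup|q|,\qquad|\phi_0|+|du|\leq CH^{1/2}.
\end{equation}

The summand $\fc\subset\Ee_\fg$ consists of $D_0$-parallel sections. For a section $\sigma$ of $\Ee_\fg$, let $\sigma_\fc\in\fc$ be the mean value of its $\fc$-component. The next estimate loses only a small power of the size of $q$.

\begin{lemma}\label{lem: Poincare}
There is a constant $C$, independent of $q$, such that all Hermitian sections $\sigma$ of $\Ee_\fg$ satisfy
\[\|\sigma-\sigma_\fc\|_{20}\leq C(1+\sup|q|)^{1/20}\,\|D_0\sigma\|_2.\]
\end{lemma}
\begin{proof}
For the $\fc$-component this is the Poincar\'e-Sobolev inequality, so assume that $\sigma$ is orthogonal to $\fc$. Since $\sigma$ is Hermitian, $|D_0\sigma|^2=|\nabla\sigma|^2+2|[\phi_0,\sigma]|^2$. Let $\sigma_j$ be the component of $\sigma$ in $\Kk^j\otimes\fg_j$. The difference $\|\nabla^{1,0}\sigma_j\|_2^2-\|\nabla^{0,1}\sigma_j\|_2^2$ is a fixed nonzero multiple of $j\int J|\sigma_j|^2$. Hence $\int J|\sigma_j|^2\leq C\|D_0\sigma\|_2^2$ for $j\neq0$.

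The component of $[\phi_0,\sigma]$ in degree $-1$ is $H^{1/2}[f,\sigma_0]+H^{-1/2}q\,[e,\sigma_{-2}]$. Since $\ad_f$ is injective on $\fg_0\cap\fc^\perp$ and $|q|\leq H$,
\[H|\sigma_0|^2\leq C\big(|[\phi_0,\sigma]|^2+H|\sigma_{-2}|^2\big).\]
Multiplying by $J/H\leq1$ and integrating, we conclude that $\int J|\sigma|^2\leq C\|D_0\sigma\|_2^2$.

Let $M$ be the mean value of $|\sigma|$. The Kato and Poincar\'e-Sobolev inequalities give $\||\sigma|-M\|_{20}\leq C\|D_0\sigma\|_2$. Moreover,
\[M\int_XJ\leq\int_XJ|\sigma|+\|J\|_{20/19}\,\big\||\sigma|-M\big\|_{20}.\]
By \eqref{eq: H}, $\|J\|_{20/19}\leq C(\sup J)^{1/20}\leq C(1+\sup|q|)^{1/20}$. The lemma follows.
\end{proof}

We now describe $D_0$ away from the zeros of $q$. Fix a unitary $s_0\in\rS$ which sends $h$ to $e+f$ and sends $\fs^\R$ to the real span of $ih$, $e+f$ and $i(e-f)$. A local square root $\sqrt q$ trivializes $\Kk$, and hence $\Ee_\fg$, holomorphically. In this trivialization, $\phi_0=(e+f)\sqrt q$. For $z\in\fg_0$, let $\hat z$ be the local holomorphic section of $\Ee_\fg$ given by the constant $\Ad(s_0)z$. Then $\phi_0=\hat h\sqrt q$, and $\hat z$ commutes with $\phi_0$. If $z\in Z_{2m}$, changing the sign of $\sqrt q$ multiplies $\hat z$ by $(-1)^m$.

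In the flat metric $|q|$, the function $v=\log(H/|q|)$ is a positive solution of $\Delta v=16\sinh v$. At flat distance $R\geq1$ from the zeros of $q$, we have $v+|dv|\leq Ce^{-cR}$ for constants $c,C>0$ independent of $q$. This is Minsky's estimate \cite[\S3]{Min}, combined with the interior gradient estimate. Normalizing the above trivialization and composing it with $s_0$ gives the frame of a unit vector field $\xi$ along $u$. In this frame, and with respect to the flat metric,
\begin{equation}\label{eq: decay}
D_0=d+2\re(\sqrt q)\,h,\qquad du=4\re(\sqrt q)\,\xi,\qquad\hat z=z,\qquad D_0\hat z=0
\end{equation}
up to errors of size $O(e^{-cR})$. Changing the sign of $\sqrt q$ reverses $\xi$.

\subsection{Dehn twists}\label{sec: twists}
Fix an orientation preserving diffeomorphism $X\to Y$, and use it to identify homotopy classes of curves. Let $\delta_1,\dots,\delta_{3g-3}$ be an oriented geodesic pants decomposition of $Y$ with lengths $\ell_i$. For each vector of positive heights, there is a unique quadratic differential on $X$ whose closed vertical trajectories sweep out cylinders $\Aa_i$ of these heights, with cores $\delta_i$ and with dense union. It depends continuously on the heights \cite{HM}.

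\begin{lemma}\label{lem: simple zeros}
The heights for which this differential has only simple zeros form an open dense cone.
\end{lemma}
\begin{proof}
Only density needs an argument. Suppose that two such differentials $q,q'$ have the same circumferences $c_i$. Each closed trajectory of $q$ in $\Aa_i$ has $|q'|$-length at least $c_i$, so $\int|q|^{1/2}|q'|^{1/2}\geq\int|q|$. By symmetry the same integral is at least $\int|q'|$. Hence $|q|=|q'|$, and the heights agree. The map from heights to circumferences is therefore injective and continuous, and so it is open.

Each component of the critical graph is a spine of a pair of pants. If it contains a multiple zero, it is a figure eight, and one circumference is the sum of two others. This condition defines a finite union of hyperplanes, whose preimage is nowhere dense.
\end{proof}

Let $\nu_1,\dots,\nu_{3g-3}$ be positive integers such that the differential $q_\infty$ with heights $\nu_i\ell_i/4$ has simple zeros. Compose the fixed diffeomorphism with $N\nu_i$ Dehn twists along each $\delta_i$. Let $u_N:X\to Y$ be the harmonic diffeomorphism in this homotopy class, and let $4q_N$ be its Hopf differential. The marked hyperbolic surfaces $(Y,u_N)$ converge to the point $[\sum\nu_i\ell_i\delta_i]$ of Thurston's boundary. Wolf \cite{Wolf} proved that Thurston's compactification is the radial compactification of the space of Hopf differentials, where a ray corresponds to its vertical foliation. Hence there are numbers $t=t_N\to\infty$ with
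\[t^{-2}q_N\to q_\infty.\]

Use coordinates $x\in(0,\nu_i\ell_i/4)$ and $y\in\R/\Z$ on $\Aa_i$, where $dx=\re\sqrt{q_\infty}$ and $y$ increases in the direction of $\delta_i$. We always take the branch of $\sqrt{q_N}$ which is close to $t\sqrt{q_\infty}$. On the collar of $\delta_i$, let $d\lambda_i$ be the pullback of the length element of $\delta_i$ by the nearest point projection.

\begin{lemma}\label{lem: cylinders}
After passing to a subsequence, there is a branch of $\sqrt{q_\infty}$ on each $\Aa_i$ such that, uniformly on compact subsets of $\Aa_i$ and for all $z\in\fg_0$,
\[\mathrm{dist}(u_N,\delta_i)\to0,\qquad\hat z-z^{\delta_i}\to0,\qquad t^{-1}u_N^*d\lambda_i\to4\,dx,\qquad t^{-1}dx\wedge du_N\to0.\]
\end{lemma}
\begin{proof}
On a compact subcylinder, the errors in \eqref{eq: decay} are $O(e^{-ct})$. The integral of $|\re\sqrt{q_N}|$ along a loop $x=\text{const}$ is $o(t)$. So, in the frame $\xi$ at any point of this loop, its holonomy is
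\[\exp\big(\tfrac{l_N}2h\big)+O\big(e^{-ct+o(t)}\big)\]
for some $l_N\in\R$. This holonomy is conjugate to $j(\delta_i)$, so $|l_N|\to\ell_i$ by comparing traces. The axis of a hyperbolic isometry depends continuously on the isometry. Hence the distance from $\xi$ to the set of unit vectors tangent to $\delta_i$ tends to zero. Along a subsequence, and for the right branch of $\sqrt{q_\infty}$, these are the positively oriented tangent vectors. The four limits now follow from \eqref{eq: decay}.
\end{proof}

We fix this subsequence and these branches. Let $\epsilon_i=1$ if $u_N$ sends the direction of increasing $x$ to a positive crossing of $\delta_i$, and $\epsilon_i=-1$ otherwise. This sign does not depend on $N$, since $u_N$ preserves orientation.

\section{Bendings as limits of the global Slodowy slice}
In this section we prove Theorem \ref{intro: bending}, in a form which is uniform in the bending parameters. Call $\bz\in\fm_0^n$ \emph{admissible} if no nonzero element of $\fc$ commutes with all the $z_i$. This is an open condition.

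\begin{theorem}\label{thm: bending}
Let $\fs\subset\fg$ be an even $\fsl_2$-triple, $X$ be a compact Riemann surface of genus $g\geq2$, and $Y$ be a closed oriented hyperbolic surface of genus $g$. Let $\delta_1,\dots,\delta_n\subset Y$ be disjoint oriented simple closed geodesics with connected complement. Let $\Zz\subset\fm_0^n$ be a compact set of admissible tuples, and let $\varepsilon>0$.

Then there are an orientation preserving diffeomorphism $u:X\to Y$ and a continuous family of polystable Higgs bundles $(E,\phi_\bz)$, $\bz\in\Zz$, of the form \eqref{eq: slice} with the following properties.
\begin{enumerate}
\item If $\pi_1X$ is identified with $\pi_1Y$ by $u$, then a conjugate of the holonomy of $(E,\phi_\bz)$ is within $\varepsilon$ of $j_\bz$.
\item If $\bz\in\fm^n$, then $\psi_0=0$.
\end{enumerate}
\end{theorem}

Complete $\delta_1,\dots,\delta_n$ to a pants decomposition and use the notation of \S\ref{sec: twists}. The map $u$ will be $u_N$ for a large $N$.

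\subsection{The Higgs bundles}
The curves $\delta_1,\dots,\delta_n$ are disjoint and homologically independent. So there are classes $\alpha_1^+,\dots,\alpha_n^+\in\rH^1(X,\R)$ which are dual to them and have vanishing cup products. We fix these classes before choosing the integers $\nu_i$.

Let $\widehat X\to X$ be the branched double cover defined by $\sqrt{q_\infty}$, with involution $\iota$. The chosen branches give lifts $\hat\delta_i$ of the cores of the cylinders. Each pair of pants contains a branch point, so its preimage is connected. Therefore every homological relation among the curves $\hat\delta_i$ and $\iota\hat\delta_i$ is $\iota$-invariant, and the $3g-3$ classes $\hat\delta_i-\iota\hat\delta_i$ are independent. Their intersection numbers vanish. Hence there are $\iota$-anti-invariant classes $\alpha_1^-,\dots,\alpha^-_{3g-3}\in\rH^1(\widehat X,\R)$ which are dual to the $\hat\delta_i$ and have vanishing cup products. We represent all classes by harmonic forms on $\widehat X$.

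Write $z=z^++z^-$ for the decomposition of $z\in\fg_0$ into its parts in $\bigoplus_{m\text{ even}}Z_{2m}$ and $\bigoplus_{m\text{ odd}}Z_{2m}$. For $\bz\in\Zz$, define an $\fm_0$-valued harmonic $1$-form by
\[\alpha=-\sum_{i=1}^n\frac{\epsilon_i}{\nu_i}\big(z_i^+\alpha_i^++z_i^-\alpha_i^-\big).\]
Invariant and anti-invariant classes have zero cup product, so
\begin{equation}\label{eq: cup}
\int_{\widehat X}[\alpha\wedge\alpha]=0.
\end{equation}
For $1\leq i\leq3g-3$, let $p_i$ be the period of $\alpha$ along $\hat\delta_i$, and set $z_i'=-\epsilon_i\nu_ip_i$. For $i\leq n$ we have $z_i'=z_i$. For $l>n$ we have $|z'_l|\leq C\max_{i\leq n}\nu_l/\nu_i$, where $C$ depends only on $\Zz$ and the $\alpha_i^+$. By Lemma \ref{lem: simple zeros}, we can therefore fix the $\nu_i$ so that
\begin{equation}\label{eq: weights}
\text{$j_{\bz'}$ is within $\varepsilon/3$ of $j_\bz$ for all $\bz\in\Zz$,}
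\end{equation}
where $j_{\bz'}$ is the bending along the whole pants decomposition. From now on, all constants are independent of $N$ and $\bz$, and all limits are taken as $N\to\infty$, uniformly in $\bz\in\Zz$. We write $q=q_N$ and use the Fuchsian data $\phi_0$, $H$, $D_0$ of $q$.

Let $\Phi_m$ be the $Z_{2m}$-component of the holomorphic form $\alpha^{1,0}$. For $m$ even, $\Phi_m$ is a holomorphic $1$-form on $X$. For $m$ odd, $\Phi_m=\kappa_m/\sqrt{q_\infty}$ with $\kappa_m\in\rH^0(X,\Kk^2)\otimes Z_{2m}$. The form
\[\Phi=\sum_{m\text{ even}}\Phi_m+\sum_{m\text{ odd}}\frac{t\,\kappa_m}{\sqrt q}\]
converges to $\alpha^{1,0}$ away from the zeros of $q_\infty$. Applying $z\mapsto\hat z$ to its values gives an $\Ee_\fg$-valued form $\hat\Phi$ which does not depend on the branch of $\sqrt q$. We define $\hat\alpha$ in the same way.

The map $V_{2m}\to Z_{2m}$ sending a vector to the $\fg_0$-component of its image under $\Ad(s_0^{-1})$ is an isomorphism. Indeed, in an irreducible module this says that the middle coefficient of $(\mathsf{x}+\mathsf{y})^{2m}$ is nonzero. Denote the inverse by $z\mapsto z^\sharp$. We define $\phi_\bz=\phi_0+\psi$, where
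\begin{equation}\label{eq: psi}
\psi=\sum_{m\text{ even}}t^{-1}q^{m/2}\,\Phi_m^\sharp+\sum_{m\text{ odd}}q^{(m-1)/2}\,\kappa_m^\sharp.
\end{equation}
This Higgs field has the form \eqref{eq: slice} and depends continuously on $\bz$. Its $\fc$-component vanishes when $\bz\in\fm^n$.

\subsection{An approximate harmonic metric}
Set $\mu=t^{-2}|q|$. For large $N$, this function is uniformly comparable to the distance to the zeros of $q$, because $q_\infty$ has simple zeros.

\begin{lemma}\label{lem: approximate}
The Higgs bundle $(E,\phi_\bz)$ is gauge equivalent to a Higgs bundle whose connection for the Fuchsian metric, $D_1=D_0+a$, and curvature $\Ff$ satisfy:
\begin{enumerate}
\item $|a|\leq Ct^{-1}\mu^{-1/2}$, and in particular $\|a\|_3\leq Ct^{-1}$;
\item $ta-\hat\alpha\to0$ uniformly on compact subsets of $\{q_\infty\neq0\}$;
\item $\|\Ff\|_{20/19}\leq Ct^{-57/50}$ and $\|\Ff\|_2\to0$.
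\end{enumerate}
\end{lemma}
\begin{proof}
In the trivialization defined by $\sqrt q$, we have $\psi=t^{-1}\Phi^\sharp$, and $|\Phi|\leq C\mu^{-1/2}$. For $m\geq1$, the $m^{th}$ term of \eqref{eq: psi} thus has norm at most $Ct^{-1}\mu^{-1/2}(|q|/H)^{m/2}\leq CH^{-1/2}$. The term with $m=0$ has norm at most $Ct^{-1}$. By \eqref{eq: H},
\begin{equation}\label{eq: psi bound}
|\psi|\leq CH^{-1/2}\leq C\min(1,t^{-1}\mu^{-1/2})\quad\text{on }X.
\end{equation}

Let $\mu_0=t^{-3/5}$. On $\{\mu\geq\mu_0/2\}$, the flat distance to the zeros of $q$ is at least $ct\mu^{3/2}\geq c't^{1/10}$. On this set, the errors in \eqref{eq: decay} are therefore smaller than any power of $t^{-1}$. Up to such errors, the trivialization defined by $\sqrt q$ is unitary and $\nabla$-parallel. Moreover, $H$ is comparable to $t^2\mu$ there.

By the definition of $\sharp$, the projection of $\psi$ to the kernel of $\ad_{\hat h}$ along its image is $t^{-1}\hat\Phi$. So, away from the zeros of $q$, there is a unique holomorphic section $s$ of the image of $\ad_{\hat h}$ with
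\[\psi=t^{-1}\hat\Phi+[\phi_0,s].\]
In the trivialization, $s$ is a fixed linear function of $t^{-1}\Phi/\sqrt q$. The Cauchy estimates show that its derivatives of order $l$ are $O(t^{-2}\mu^{-1-l})$.

Let $\chi$ be a cutoff function which vanishes on $\{\mu\leq\mu_0\}$ and equals $1$ on $\{\mu\geq2\mu_0\}$, with derivatives of order $l\leq2$ bounded by $C\mu_0^{-l}$. Apply the gauge transformation $\exp(\chi s)$. The Dolbeault operator changes by a form $\beta$ supported in $\{\mu_0\leq\mu\leq2\mu_0\}$, with
\[|\beta|\leq Ct^{-2}\mu_0^{-2}\leq Ct^{-1}\mu_0^{-1/2}\qquad\text{and}\qquad|\nabla\beta|\leq Ct^{-2}\mu_0^{-3}\leq C.\]
The Higgs field becomes $\phi_0+\psi'$, where
\[\psi'=(1-\chi)\psi+\chi t^{-1}\hat\Phi+Q.\]
The remainder $Q$ is supported in $\{\mu\geq\mu_0\}$ and satisfies $|Q|\leq C(|s||\psi|+|s|^2|\phi_0|)\leq Ct^{-3}\mu^{-3/2}$. In particular, $\psi'$ also satisfies \eqref{eq: psi bound}. Since $a=\beta-\beta^*+\psi'+(\psi')^*$, this proves (1) and (2).

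Since $D_0$ is flat, on $\{\mu\leq2\mu_0\}$ we have
\[|\Ff|\leq C\big(|\nabla\beta|+|\beta|^2+|\phi_0||\psi'|+|\psi'|^2\big)\leq C.\]
On $\{\mu\geq2\mu_0\}$ the form $\beta$ vanishes, and $[\hat\Phi,\phi_0^*]$ is smaller than any power of $t^{-1}$ by \eqref{eq: decay}. The other terms of $\Ff$ are bounded there by $C(|\phi_0||Q|+|\psi'|^2)\leq Ct^{-2}\mu^{-1}$. The first region has area $O(\mu_0^2)$, so
\[\|\Ff\|_{20/19}\leq C(\mu_0^{19/10}+t^{-2})\leq Ct^{-57/50}\qquad\text{and}\qquad\|\Ff\|_2\leq C(\mu_0+t^{-2}\mu_0^{-1}).\qedhere\]
\end{proof}

\subsection{The harmonic metric}

\begin{proposition}\label{prop: harmonic}
For large $N$, the Higgs bundle $(E,\phi_\bz)$ is polystable. Its flat connection is gauge equivalent to a connection $D=D_0+\omega$ such that $\|t\omega\|_2\leq C$ and $t\omega-\hat\alpha\to0$ in $L^2$ on compact subsets of $\{q_\infty\neq0\}$.
\end{proposition}
\begin{proof}
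We verify the hypotheses of Lemma \ref{lem: flow} for $D_1$, with $Ct$ in place of $\Lambda$ and $o(t^{-1})$ in place of $\varepsilon$. This gives $\|D-D_1\|_2=o(t^{-1})$, and the proposition then follows from Lemma \ref{lem: approximate}.

Let $\sigma$ be a Hermitian section and set $\sigma'=\sigma-\sigma_\fc$. Then
\begin{equation}\label{eq: D1 sigma}
D_1\sigma=D_0\sigma'+[a,\sigma']+[a,\sigma_\fc].
\end{equation}
Lemma \ref{lem: Poincare} gives $\|\sigma'\|_{20}\leq Ct^{1/10}\|D_0\sigma'\|_2$. Hence $\|[a,\sigma']\|_2\leq C\|a\|_3\|\sigma'\|_6=o(1)\|D_0\sigma'\|_2$, and
\begin{equation}\label{eq: D0 by D1}
\|D_0\sigma'\|_2\leq2\|D_1\sigma\|_2+Ct^{-1}|\sigma_\fc|.
\end{equation}

To control $\sigma_\fc$, fix $i\leq n$ and a unit vector $z\in\fg_0$. Let $\theta=\hat z\,\eta(x)\,dx$, where $\eta$ is a fixed compactly supported function on $(0,\nu_i\ell_i/4)$ with integral $1$. This form is supported in $\Aa_i$ and is bounded, and $D_0\theta=O(e^{-ct})$ by \eqref{eq: decay}. Pair \eqref{eq: D1 sigma} with $\theta$ using $B$, and integrate over $X$. The first term on the right contributes $o(1)\|D_0\sigma'\|_2$ by Stokes' theorem, and so does the second. By Lemma \ref{lem: approximate}, the third contributes $\pm t^{-1}B([p_i,\sigma_\fc],z)+o(t^{-1})|\sigma_\fc|$. Since $\Zz$ is a compact set of admissible tuples, we obtain
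\[|\sigma_\fc|\leq C\sum_{i\leq n}|[p_i,\sigma_\fc]|\leq Ct\|D_1\sigma\|_2+o(1)\big(t\|D_0\sigma'\|_2+|\sigma_\fc|\big).\]
Together with \eqref{eq: D0 by D1}, this gives, for large $N$,
\begin{equation}\label{eq: coercive}
|\sigma_\fc|\leq Ct\|D_1\sigma\|_2\qquad\text{and}\qquad\|\sigma'\|_{20}\leq Ct^{1/10}\|D_1\sigma\|_2.
\end{equation}
In particular, $\|\sigma\|_1\leq Ct\|D_1\sigma\|_2$.

It remains to pair $\sigma$ with the curvature. By \eqref{eq: coercive} and Lemma \ref{lem: approximate},
\[\Big|\int_XB(\Ff,\sigma')\Big|\leq Ct^{-57/50}\,t^{1/10}\,\|D_1\sigma\|_2=o(t^{-1})\|D_1\sigma\|_2.\]
Since $\Ff=D_0a+\frac12[a\wedge a]$ and $\sigma_\fc$ is $D_0$-parallel,
\[\int_XB(\Ff,\sigma_\fc)=\tfrac12\int_XB([a\wedge a],\sigma_\fc).\]
The $\fc$-component of $t^2[a\wedge a]$ is bounded in $L^{3/2}$. Away from the zeros of $q_\infty$, it converges to the $\fc$-component of $[\alpha\wedge\alpha]$. By \eqref{eq: cup}, the last integral is $o(t^{-2})|\sigma_\fc|$. By \eqref{eq: coercive}, this is $o(t^{-1})\|D_1\sigma\|_2$.
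\end{proof}

\subsection{Proof of Theorem \ref{thm: bending}}
We transport $D$ to $Y$ using the diffeomorphism $u=u_N$, and apply Lemma \ref{lem: L1}. For a $1$-form $\beta$ on $X$, let $\|\beta\|_Y$ be the $L^1(Y)$-norm of its pushforward. By \eqref{eq: H},
\begin{equation}\label{eq: Y norm}
\|\beta\|_Y=\int_X|\beta\wedge du|\leq Ct\|\beta\|_1.
\end{equation}
We write $\beta\approx\beta'$ if $\|\beta-\beta'\|_Y\to0$.

\begin{proof}[Proof of Theorem \ref{thm: bending}]
For each $1\leq i\leq3g-3$, choose a smooth compactly supported function $\chi_i:(0,\nu_i\ell_i/4)\to[0,1]$, and let $\vartheta_i$ be its mean value. Regard $\chi_i(x)$ as a function on $X$ supported in $\Aa_i$, and set $\chi=\sum\chi_i(x)$. By Proposition \ref{prop: harmonic} and \eqref{eq: Y norm},
\begin{equation}\label{eq: tail}
\|(1-\chi)\omega\|_Y\leq C\|1-\chi\|_2,
\end{equation}
where $C$ does not depend on the $\chi_i$.

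On $\Aa_i$, write $\alpha=p_i\,dy+dF_i$ for a smooth function $F_i:\Aa_i\to\fm_0$. For large $N$, the map $u$ sends the support of $\chi_i(x)$ into the collar of $\delta_i$. Proposition \ref{prop: harmonic} and Lemma \ref{lem: cylinders} give
\[\chi\omega\approx t^{-1}\sum_i\chi_i(x)\,(p_i\,dy+dF_i)^{\delta_i}.\]
Let $D_0+\tilde\omega$ be the image of $D$ under the gauge transformation $\exp(t^{-1}\sum_i\chi_i(x)F_i^{\delta_i})$. Since the sections $z^{\delta_i}$ are $D_0$-parallel,
\[\tilde\omega=\omega-t^{-1}\sum_i\big(\chi_i(x)\,dF_i+F_i\,\chi_i'(x)\,dx\big)^{\delta_i}\]
up to an error whose $L^2$-norm is $O(t^{-2})$. The last limit in Lemma \ref{lem: cylinders} shows that $t^{-1}F_i^{\delta_i}\chi_i'(x)\,dx\approx0$. Hence
\begin{equation}\label{eq: after gauge}
\tilde\omega\approx(1-\chi)\omega+t^{-1}\sum_ip_i^{\delta_i}\chi_i(x)\,dy.
\end{equation}

Consider a compact subcylinder of $\Aa_i$ containing the support of $\chi_i(x)$ in its interior. On it, the closed form $\frac1{4t}(u^*d\lambda_i-\ell_i\,dy)$ has period zero. By Lemma \ref{lem: cylinders}, it equals $dx_N$ for functions $x_N$ which converge to $x$ in $C^1$. Thus
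\[t^{-1}\chi_i(x)\,dy\approx t^{-1}\chi_i(x_N)\,dy=\frac{\chi_i(x_N)}{t\ell_i}\,u^*d\lambda_i-\frac4{\ell_i}\chi_i(x_N)\,dx_N\approx-\frac4{\ell_i}\chi_i(x_N)\,dx_N.\]
The last step holds because $d\lambda_i$ is a fixed bounded form on $Y$. Set
\[\omega'=-\sum_i\frac4{\ell_i}\,p_i^{\delta_i}\chi_i(x_N)\,dx_N.\]
The pushforward of $\chi_i(x_N)\,dx_N$ is closed and has compact support in the collar of $\delta_i$. Its integral along a positive crossing is $\epsilon_i\vartheta_i\nu_i\ell_i/4$. So $D_0+\omega'$ is flat, and its holonomy on $Y$ is exactly the bending with parameters $-\epsilon_i\nu_i\vartheta_ip_i=\vartheta_iz_i'$.

By \eqref{eq: Y norm}, \eqref{eq: tail} and \eqref{eq: after gauge}, there is a constant $M$, independent of the $\chi_i$, such that
\[\limsup_{N\to\infty}\|\omega'\|_Y<M\qquad\text{and}\qquad\limsup_{N\to\infty}\|\tilde\omega-\omega'\|_Y<M\|1-\chi\|_2.\]
We can make $\|1-\chi\|_2$ arbitrarily small, and the $\vartheta_i$ are then arbitrarily close to $1$. Fix the $\chi_i$ so that $M\|1-\chi\|_2\leq\min(1,\varepsilon/(3C_M))$ and so that the bending with parameters $\vartheta_iz_i'$ is within $\varepsilon/3$ of $j_{\bz'}$. For large $N$, Lemma \ref{lem: L1} and \eqref{eq: weights} show that a conjugate of the holonomy of $D$ is within $\varepsilon$ of $j_\bz$.
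\end{proof}

\section{The holonomy of the global Slodowy slice}
In this section we combine Proposition \ref{prop: words} with Theorem \ref{thm: bending}.

\begin{theorem}\label{thm: universality}
Let $\rG$ be a complex simple Lie group of adjoint type. There is an integer $k$ with the following property. Let $\fs\subset\fg$ be an even $\fsl_2$-triple which is not principal, let $A_1,\dots,A_r\in\rG$, and let $X$ be a compact Riemann surface of genus $g\geq(r+2)k$. Then there are homologically independent simple loops $\gamma_1,\dots,\gamma_r\in\pi_1X$ and a representation $\rho\in\Ss_X(\fs)$ with dense image such that $\rho(\gamma_l)=A_l$ for all $l$. If $\fs$ is not magical, then $\rho$ can be chosen in $\Ss_X^0(\fs)$.
\end{theorem}

\begin{theorem}\label{thm: classification}
Let $\rG$ be a complex simple Lie group of adjoint type and $\fs\subset\fg$ be an even $\fsl_2$-triple. The set $\Ss_X(\fs)$ consists of discrete and faithful representations for every compact Riemann surface $X$ of genus $g\geq2$ if and only if $\fs$ is principal. The same holds for $\Ss_X^0(\fs)$ if and only if $\fs$ is magical.
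\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: universality}]
Let $\fv=\fm$ if $\fs$ is not magical, and $\fv=\fm_0$ otherwise. Let $\bd=(d_1,\dots,d_k)$ be given by Proposition \ref{prop: words}; note that $k\geq2$. There are finitely many conjugacy classes of triples, so it suffices to prove the theorem for this $k$. By Kuranishi's theorem \cite{Kur}, there are elements $A_{r+1},A_{r+2}$ which generate a dense subgroup of $\rG$.

We first construct $Y$. For large $\ell$, the equations
\[\cosh(\ell_i'/2)=\sinh^2(\ell/2)\cosh(d_i)-\cosh^2(\ell/2),\qquad1\leq i\leq k,\]
have solutions $\ell_i'>0$. In the pair of pants with boundary lengths $\ell,\ell,\ell_i'$, the common perpendicular of the first two boundary components has length $d_i$. Glue these $k$ pairs of pants in a cycle along the boundaries of length $\ell$, so that the perpendiculars form a simple closed geodesic. The result is a torus with $k$ holes. Attach $r+2$ copies of it to a connected hyperbolic surface of genus $g-(r+2)k$ with $(r+2)k$ geodesic boundary components of matching lengths. This gives a closed hyperbolic surface $Y$ of genus $g$.

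Let $\delta_1,\dots,\delta_n$, with $n=(r+2)k$, be the curves along which the cycles were glued. Their complement is connected. Orient them so that the perpendiculars cross them positively. Join the $r+2$ closed geodesics formed by the perpendiculars to the base point, using disjoint arcs which avoid the $\delta_i$. We obtain homologically independent simple loops $\gamma_1,\dots,\gamma_{r+2}$. By \eqref{eq: bent holonomy}, each $j_\bz(\gamma_l)$ is a fixed conjugate of $\Pi_\bd$, evaluated on its own block of $k$ variables. By Proposition \ref{prop: words}, the map
\[\Theta:\fv^n\to\rG^{r+2},\qquad\Theta(\bz)=\big(j_\bz(\gamma_1),\dots,j_\bz(\gamma_{r+2})\big)\]
takes the value $\mathbf A=(A_1,\dots,A_{r+2})$ at a point $\bz^0$ where it is a submersion. An element of $\fc$ which commutes with all the $z_i^0$ is fixed by the dense image of $j_{\bz^0}$. Hence $\bz^0$ is admissible.

The conjugation orbit of $\mathbf A$ is closed and has trivial stabilizer. So the quotient $\rG^{r+2}/\!\!/\rG$ is a manifold near $[\mathbf A]$, and the quotient map is a principal $\rG$-bundle there. Hence there are a closed coordinate ball $\mathcal B$ centered at $[\mathbf A]$ and a continuous map $\bz:\mathcal B\to\fv^n$, with admissible values, such that $[\Theta(\bz(p))]=p$ for all $p\in\mathcal B$.

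Apply Theorem \ref{thm: bending} to $\Zz=\bz(\mathcal B)$, and identify $X$ with $Y$ by $u$. Let $\rho_p$ be the holonomy of $(E,\phi_{\bz(p)})$. The map
\[\mathcal B\to\rG^{r+2}/\!\!/\rG,\qquad p\mapsto\big[\rho_p(\gamma_1),\dots,\rho_p(\gamma_{r+2})\big]\]
is continuous, and it is uniformly close to the inclusion when $\varepsilon$ is small. By Brouwer's theorem, it takes the value $[\mathbf A]$ at some point $p$. A conjugate $\rho$ of $\rho_p$ then satisfies $\rho(\gamma_l)=A_l$ for all $l\leq r+2$. In particular, $\rho$ has dense image. It lies in $\Ss_X(\fs)$, and it lies in $\Ss_X^0(\fs)$ when $\fv=\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}]
If $\fs$ is magical, then $\Ss_X^0(\fs)$ consists of conjugates of the representations in the Cayley components of \cite[Theorems A and B]{BCGGO}. These representations are $\Theta$-positive, and therefore discrete and faithful \cite{BCGGO,GLW,BGLPW}. A principal triple is magical and has $\fc=0$, so in this case $\Ss_X(\fs)=\Ss_X^0(\fs)$. Both converses follow from Theorem \ref{thm: universality} with $r=1$ and $A_1=1$.
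\end{proof}

\begin{remark}
After choosing a square root of $\Kk$, the Higgs bundles \eqref{eq: slice} lift to any connected group with Lie algebra $\fg$. Discreteness and faithfulness are unaffected by lifting, so Theorem \ref{thm: classification} does not depend on $\rG$ being adjoint.
\end{remark}

\section{Explicit examples}
We conclude by spelling out the results in some concrete cases. Throughout this section, the genus of $X$ is large.

\subsection{The even triples of $\fsl_4\C$}
The three triples of Example \ref{ex: sl4} exhibit the three possible behaviors.
\begin{enumerate}
\item For type $(4)$, the slice is the Hitchin section, and all of its representations are discrete and faithful.
\item For type $(2,2)$, the Higgs fields \eqref{eq: slice} on $(\Kk^{1/2}\otimes\C^2)\oplus(\Kk^{-1/2}\otimes\C^2)$ are
\[\begin{pmatrix}\psi_0&\psi_1\\\mathrm{Id}&\psi_0\end{pmatrix}.\]
The polystable ones with $\psi_0=0$ give maximal $\mathrm{SU}_{2,2}$-representations \cite{CS}. Some of those with $\psi_0\neq0$ give representations with dense image. By \eqref{eq: psi}, this happens with $\psi_0$ arbitrarily small.
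\item For type $(3,1)$, the Higgs fields \eqref{eq: slice} with $\psi_0=0$ on $\Kk\oplus\Oo\oplus\Oo\oplus\Kk^{-1}$ are
\[\begin{pmatrix}0&q_2&q_2'&q_3\\1&0&0&q_2\\0&0&0&q_2''\\0&1&0&0\end{pmatrix},\]
where $q_2,q_2',q_2''\in\rH^0(X,\Kk^2)$ and $q_3\in\rH^0(X,\Kk^3)$. Every element of $\mathrm{PSL}_4\C$ is the holonomy of one of these Higgs bundles along some nonseparating simple loop.
\end{enumerate}

\subsection{Other triples}
The even triples of $\fsl_n\C$ correspond to the partitions of $n$, other than $(1,\dots,1)$, whose parts all have the same parity. Only $(n)$ and $(2,\dots,2)$ are magical \cite{BCGGO}. For every other such partition, $\Ss_X^0(\fs)$ contains representations which are neither discrete nor faithful.

For a distinguished triple in any simple Lie algebra, $\fc=0$, and the global Slodowy slice with trivial $E_\rC$ is a vector space of holomorphic differentials, just as the Hitchin section is. By Proposition \ref{prop: magical}, such a triple is magical only when it is principal. The Hitchin section is therefore the only one of these vector spaces whose holonomies are all discrete and faithful.

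\end{document}
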